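# Exact asymptotics for the worst-case error of Kramers–Kronig extrapolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabovsky and Hovsepyan asked how much two passive permittivity functions can differ outside a frequency band if they agree to relative precision $\epsilon$ inside it. They conjectured a power law. We prove that the worst-case error equals $\epsilon^\gamma(Q(\log\epsilon)+o(1))$, where $\gamma$ is a harmonic measure and $Q$ is a positive, nonconstant periodic function. We identify $Q$ with the value of a three-circles problem and compute its least period and its maximum. We also find strong asymptotics for the eigenvalues and eigenfunctions of the associated integral operator on every $C^1$ arc. This proves two further conjectures of the same authors for such arcs.

## 1. The problem and previous results

Fix $h>0$ and replace the frequency $\omega$ of [1] by $z=\omega+ih$. Let $\mathbb H$ be the upper half-plane and put
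$$\Gamma=[-1,1]+ih,\qquad \Omega=\mathbb H\setminus\Gamma .$$
Fix $z_0\in\Omega$. The case considered in [1] is $z_0=\omega_0+ih$ with $\omega_0>1$. For a real measure $\sigma$ on $[0,\infty)$ write
$$f_\sigma(z)=\int\frac{d\sigma(\lambda)}{\lambda-z^2},\qquad \|\sigma\|=\int\frac{d|\sigma|(\lambda)}{1+\lambda}.$$
The admissible permittivities are the functions $f_\sigma$ with $\sigma$ positive, finite and nonzero. The worst-case extrapolation error of [1] is the following supremum over admissible pairs:
$$\Delta(\epsilon)=\sup\Big\{|f_{\sigma_1}(z_0)-f_{\sigma_2}(z_0)|:\ \max(\|\sigma_1\|,\|\sigma_2\|)=1,\ \|f_{\sigma_1}-f_{\sigma_2}\|_{L^2([0,1]+ih)}\le\epsilon\Big\}.$$

Let $H^2=H^2(\mathbb H)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb R)$, and add a subscript $\Gamma$ for those of $L^2(\Gamma,|dz|)$. Set
$$D^0(\epsilon)=\sup\{|f(z_0)|:\ f\in H^2,\ \|f\|\le1,\ \|f\|_\Gamma\le\epsilon\}.$$
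Let $D(\epsilon)$ be the same supremum over *symmetric* $f$, meaning $f(-\bar z)=\overline{f(z)}$.

Define the compact, positive, injective operator $\mathcal K$ on $H^2$ by $(\mathcal Kf,g)=(f,g)_\Gamma$. Let $\lambda_0\ge\lambda_1\ge\dots$ be its eigenvalues and $(e_n)$ an orthonormal eigenbasis. Let $u_\epsilon$ solve the integral equation of [1],
$$(\mathcal K+\epsilon^2)u_\epsilon=\frac{i}{2\pi(z-\bar z_0)} .$$
The objects $D^0$, $\mathcal K$ and $u_\epsilon$ make sense for any $C^1$ Jordan arc $\Gamma\subset\mathbb H$.

**Known results for this problem.** The paper [1] proves
$$\tfrac12D^0\le D\le D^0,\qquad D\lesssim\Delta\lesssim D_{h'},$$
where $D_{h'}$ is the quantity $D$ for any smaller parameter $h'<h$. It expresses $D^0$ through an integral equation and bounds it between two different powers of $\epsilon$. An exact power law is conjectured. A conformal-mapping upper bound for its exponent is found numerically to be accurate when $h\ge0.6$, and a log-periodic oscillation is predicted heuristically.

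For $C^1$ curves, [2, Conjectures 2.3 and 2.6] assert that $\|u_\epsilon\|_\Gamma\asymp\epsilon\|u_\epsilon\|$, and that $\lambda_n$ and $|e_n(z_0)|$ are asymptotic to geometric sequences, with $\lambda_n\sim C\rho^{-n}$. Here $\rho$ is the conformal invariant defined in §2. The power law for $D^0$ is derived in [2] conditionally on the second conjecture.

**Related results.** In the sup norm, Nevanlinna's two-constants theorem gives an upper bound with harmonic measure as the exponent. The $n$-th root asymptotics of widths are also classical [7]. Such information does not determine an asymptotic equivalent of $\Delta$, $D^0$ or $\lambda_n$. Sharp power laws are known in explicitly solvable geometries [3, 4, 5] and for completely monotone functions [6]. Parfenov [8] found strong singular value asymptotics for restriction to smoothly bounded subdomains. As noted in [1, 2], his method does not cover arcs.

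## 2. New results

Let $\Gamma\subset\mathbb H$ be a $C^1$ Jordan arc. Let $\Psi$ map $\Omega$ conformally onto $A=\{r<|w|<1\}$, with $\mathbb R\cup\{\infty\}$ corresponding to the unit circle $\mathbb T$ and $\Psi(\infty)=1$. Put
$$Z=\Psi^{-1},\qquad L=\log\frac1r,\qquad w_0=\Psi(z_0)=r^\gamma e^{i\theta_0},\qquad E_k=\Psi^k\sqrt{\frac{i\Psi'}{2\pi}}\quad(k\in\mathbb Z).$$
Thus $\gamma\in(0,1)$ is the harmonic measure of $\Gamma$ in $\Omega$ at $z_0$, and the invariant of [1, 2] is $\rho=r^{-2}$. For the segment, $Z$ and $r$ are given by classical elliptic-function formulas; see [2, §2].

Let $m$ denote normalized arc length on a circle. For $p=1,2$, let $\mathcal A_p$ consist of the functions holomorphic in $A$ whose $L^p$ means stay bounded as $|w|\uparrow1$ and whose $L^2$ means stay bounded as $|w|\downarrow r$. Call a holomorphic function on $A$ *real* if its Laurent coefficients are real. Define
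$$N_p(t)=\sup\{|g(w_0)|:\ g\in\mathcal A_p\text{ real},\ \|g\|_{L^p(\mathbb T,m)}\le1,\ \|g\|_{L^2(r\mathbb T,m)}\le t\}.$$
Define $N_2^0$ in the same way as $N_2$, without requiring $g$ to be real.

For $0<s<1$ let
$$\Pi_s(\theta)=1+\frac2s\sum_{k\ge1}\frac{\sinh ksL}{\sinh kL}\cos k\theta .$$
Harmonic measure of $A$ at $w_0$ is $(1-\gamma)\Pi_{1-\gamma}(\theta-\theta_0)\,dm$ on $\mathbb T$ and $\gamma\,\Pi_\gamma(\theta-\theta_0)\,dm$ on $r\mathbb T$. Let $P_{\rm out}$ and $P_{\rm in}$ be the even parts, in $\theta$, of $\Pi_{1-\gamma}(\theta-\theta_0)$ and $\Pi_\gamma(\theta-\theta_0)$. They are positive real-analytic probability densities.

**Theorem 1 (the extrapolation error).** *Let $\Gamma=[-1,1]+ih$, with any $h>0$ and $z_0\in\Omega$. Put*
$$W=\frac{|Z|\,|Z'|^{1/2}}{\sqrt{8\pi}\,(1+Z^2)}\ \text{ on }\mathbb T,\qquad \kappa=\exp\int\log W\,dm,\qquad a=\kappa\sqrt{2/r},$$
$$\beta=|E_0(z_0)|\,\kappa^{-\gamma}\exp\Big(-(1-\gamma)\int P_{\rm out}\log W\,dm\Big).$$
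*Then, as $\epsilon\to0$,*
$$\Delta(\epsilon)=(1+o(1))\,\beta N_1(a\epsilon)=\epsilon^\gamma\big(Q(\log\epsilon)+o(1)\big).$$
*The function $Q$ is continuous and has least period $L$. Its maximum is*
$$C_*=\sqrt{\frac{|\Psi'(z_0)|}{2\pi}}\Big(\frac2r\Big)^{\gamma/2}\exp\Big((1-\gamma)\int P_{\rm out}\log\frac{P_{\rm out}}W\,dm+\frac\gamma2\int P_{\rm in}\log P_{\rm in}\,dm\Big).$$
*Moreover,*
$$r^{\gamma(1-\gamma)}C_*\le\liminf_{\epsilon\to0}\frac{\Delta(\epsilon)}{\epsilon^\gamma}<\limsup_{\epsilon\to0}\frac{\Delta(\epsilon)}{\epsilon^\gamma}=C_* .$$

So the power law $\Delta\asymp\epsilon^\gamma$ holds for every $h$, and $C_*$ is the best asymptotic constant. The ratio $\Delta(\epsilon)/\epsilon^\gamma$ never converges.

**Theorem 2 (the spectrum).** *For every $C^1$ Jordan arc $\Gamma\subset\mathbb H$, with suitable phases of the $e_n$,*
$$\lambda_n=r^{2n+1}(1+o(1)),\qquad e_n(z)=E_n(z)(1+o(1)).$$
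*The second relation is uniform on $\{|\Psi|\ge r'\}$ for each $r'\in(r,1)$. If $\Gamma$ is analytic, in particular a segment, both errors are $O(1/n)$.*

**Theorem 3 (the Hardy space problems).** *For every $C^1$ Jordan arc $\Gamma\subset\mathbb H$,*
$$D^0(\epsilon)=(1+o(1))\,|E_0(z_0)|\,N_2^0(\epsilon/\sqrt r),\qquad \|u_\epsilon\|_\Gamma\asymp\epsilon\|u_\epsilon\|\asymp\epsilon^{\gamma-1},$$
*where*
$$N_2^0(t)^2=\min_{\eta>0}\ (t^2+\eta)\sum_{k\in\mathbb Z}\frac{r^{2\gamma k}}{r^{2k}+\eta}.\tag{1}$$
*For the segment, also $D(\epsilon)=(1+o(1))|E_0(z_0)|N_2(\epsilon/\sqrt r)$. For analytic arcs these $o(1)$ terms are $O(1/|\log\epsilon|)$. Finally, for the segment and $\operatorname{Re}z_0\ne0$,*
$$\limsup_{\epsilon\to0}\frac{|u_\epsilon(-\bar z_0)|}{u_\epsilon(z_0)}<1.\tag{2}$$

Theorems 2 and 3 prove both conjectures of [2] for all $C^1$ arcs. Inequality (2) is the "quantitative asymmetry" left open in [1, §3], where the ratio is printed inverted.

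**Sources of the method.** Modelling $e_n$ by $\Psi^n$ is a heuristic of [1]. The use of Faber-type functions, and of sums of the two boundary values on an arc, follows Widom's work on extremal polynomials [9]; see also [10]. Standard facts about Hardy spaces and boundary values of conformal maps are in [11, 12].

Below, $C$ denotes constants independent of $\epsilon$ and of all running indices.

## 3. The annulus problem

A function $g=\sum a_kw^k\in\mathcal A_p$ has boundary values with Fourier coefficients $a_k$ on $\mathbb T$ and $a_kr^k$ on $r\mathbb T$. Its Fejér means are Laurent polynomials that converge to $g$ in both boundary norms and locally uniformly in $A$.

We use the F. and M. Riesz theorem in the following form.

**(R)** *If the Fourier coefficients of a finite measure $\mu$ on $\mathbb T$ are the Laurent coefficients of a function $g$ holomorphic in $A$, then $g$ has bounded $L^1$ means near $\mathbb T$ and $d\mu=g\,dm$.*

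This reduces to the usual theorem on subtracting $\sum_{k<0}a_kw^k$, which is holomorphic across $\mathbb T$.

**Proposition 4.** *For $p=1,2$, the function $N_p(t)/t^\gamma$ is continuous and periodic in $\log t$, with least period $L$. Its maximum $c_p$ is given by*
$$\log c_p=\frac{1-\gamma}p\int P_{\rm out}\log P_{\rm out}\,dm+\frac\gamma2\int P_{\rm in}\log P_{\rm in}\,dm,$$
*and its minimum is at least $r^{\gamma(1-\gamma)}c_p$. The same holds for $N_2^0$, with the unsymmetrized densities in place of $P_{\rm out},P_{\rm in}$. Formula (1) holds.*

*Proof.* Multiplication by $w$ gives $N_p(rt)=r^\gamma N_p(t)$. The function $N_p(t)$ is nondecreasing and $N_p(t)/t$ is nonincreasing. This gives periodicity and continuity.

The supremum is attained. Indeed, admissible functions satisfy $|a_k|\le\min(1,tr^{-k})$, so a maximizing sequence has a locally uniformly convergent subsequence. The $L^2$ constraints pass to the limit by Fatou's lemma. The $L^1$ constraint does so by weak-* compactness and (R).

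For $g\in\mathcal A_p$, the function $\log|g|$ is at most the Poisson integral of its boundary values. To see this, majorize $\log|g_j|$ by the Poisson integral of $\log(|g_j|+\delta)$ for the Fejér means $g_j$, then let $j\to\infty$ and $\delta\downarrow0$. For real $g$ the modulus is even in $\theta$, so
$$\log|g(w_0)|\le(1-\gamma)\int_{\mathbb T}P_{\rm out}\log|g|\,dm+\gamma\int_{r\mathbb T}P_{\rm in}\log|g|\,dm .$$
Apply Jensen's inequality to $|g|^p/P_{\rm out}$ and to $|g|^2/P_{\rm in}$. For admissible $g$ this gives $|g(w_0)|\le c_pt^\gamma$.

Equality forces $|g|^p=P_{\rm out}$ on $\mathbb T$ and $|g|^2=t^2P_{\rm in}$ on $r\mathbb T$. By the maximum principle, it also forces $\log|g|$ to be the harmonic function with these boundary values. A harmonic function in $A$ has the form $\log|g|$ with $g$ single-valued exactly when its means on the two circles differ by an element of $L\mathbb Z$. Here that condition reads
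$$\log t\in\frac1p\int\log P_{\rm out}\,dm-\frac12\int\log P_{\rm in}\,dm+L\mathbb Z.\tag{3}$$

Conversely, if (3) holds, this $g$ exists and is holomorphic on $\overline A$. Normalized to be positive at a point of $(r,1)$, it is real, and it gives equality. Thus $N_p(t)=c_pt^\gamma$ exactly on the set (3), so the least period is $L$.

If $t_*$ satisfies (3) and $t=t_*e^x$ with $0\le x\le L$, the two monotonicity properties give
$$N_p(t)/t^\gamma\ge c_p\max\big(e^{-\gamma x},e^{-(1-\gamma)(L-x)}\big)\ge c_pe^{-\gamma(1-\gamma)L}.$$
The proof for $N_2^0$ is the same without symmetrization.

For each $\eta$, Cauchy–Schwarz bounds $N_2^0(t)^2$ by the expression in (1). For $a_k=\bar w_0^k/(r^{2k}+\eta)$, the ratio $\|g\|_{L^2(r\mathbb T)}/\|g\|_{L^2(\mathbb T)}$ is continuous in $\eta$, and is multiplied by $r$ when $\eta$ is multiplied by $r^2$. It therefore equals $t$ for some $\eta$. The corresponding normalized $g$ gives equality in (1). ∎

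## 4. Faber functions

In this section and the next, $\Gamma$ is any $C^1$ Jordan arc in $\mathbb H$.

By reflection, $Z$ continues across $\mathbb T$ with a simple pole at $1$. Each level curve of $|\Psi|$ has turning number one, so $Z'$ has winding number zero on concentric circles. Hence $E_0$ is single-valued and has winding number zero on level curves. Each $E_k$ is holomorphic across $\mathbb R\cup\{\infty\}$ and is $O(1/z)$ at infinity. A change of variables shows that $(E_k)_{k\in\mathbb Z}$ is an orthonormal basis of $L^2(\mathbb R)$.

The map $Z$ extends continuously to $r\mathbb T$ and sends two complementary arcs onto the two sides of $\Gamma$. Since $\Gamma$ is rectifiable, $Z'$ is of class $H^1$ near $r\mathbb T$, and $Z$ is absolutely continuous on $r\mathbb T$ with $Z'\ne0$ almost everywhere. Orient $\Gamma$, and let $+$ and $-$ denote boundary values from the left and right. Put
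$$d_k=r^{k+1/2},\qquad v_k=\frac{E_k^++E_k^-}{d_k}.$$
Since $\|E_k^+\|_\Gamma^2+\|E_k^-\|_\Gamma^2=d_k^2$, we have $\|v_k\|_\Gamma\le\sqrt2$.

For $f$ holomorphic in $\mathbb H$, write
$$\tilde f=(f/E_0)\circ Z=\sum_{k\in\mathbb Z}c_k(f)w^k,\qquad\text{so that}\qquad f=\sum c_k(f)E_k\ \text{ in }\Omega .$$
Changing variables on $r\mathbb T$ gives
$$\sum_{k\in\mathbb Z}d_k^2|c_k(f)|^2=2\|f\|_\Gamma^2,\qquad (f,v_k)_\Gamma=d_kc_k(f).\tag{4}$$
For $f\in H^2$ we also have $c_k(f)=(f,E_k)$, first for rational $f$ and then by density.

For $k\ge0$, let $F_k$ be the orthogonal projection of $E_k$ onto $H^2$. Then $c_k(f)=(f,F_k)$ for $f\in H^2$. Define
$$\xi_k=F_k|_\Gamma/d_k-v_k .$$

**Lemma 5.** *For $k,n\ge0$ the following hold.*

(a) *$F_k=E_k+R_k$ in $\Omega$, where $R_k$ is holomorphic in $\mathbb C\setminus\Gamma$ and $|R_k(z)|\le Cr^k/\operatorname{dist}(z,\Gamma)$. Also $(F_k,F_n)=\delta_{kn}+O(r^{k+n})$.*

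(b) *$\|\xi_k\|_\Gamma\to0$ as $k\to\infty$.*

(c) *$(v_k+\xi_k,v_n)_\Gamma=\delta_{kn}+O(r^{2n})$.*

*In particular, for fixed integers $k,l$,*
$$(v_{n+k},v_{n+l})_\Gamma\to\delta_{kl}\qquad(n\to\infty).\tag{5}$$

*Proof.* (a) The function $F_k$ is the Cauchy integral of $E_k$ over $\mathbb R$. Cauchy's formula in $\Omega$ gives $F_k=E_k+R_k$ with
$$R_k(z)=\frac1{2\pi i}\int_\Gamma\frac{E_k^-(\zeta)-E_k^+(\zeta)}{\zeta-z}\,d\zeta .$$
The bound follows from Cauchy–Schwarz. Since $R_k$ belongs to the Hardy space of the lower half-plane, it is orthogonal to $H^2$. Therefore $\delta_{kn}=(F_k,F_n)+(R_k,R_n)$.

(c) By (4), the left side equals $(d_n/d_k)(F_k,F_n)$. Apply (a).

(b) Let $S_\Gamma g(z)=\frac1{\pi i}\,\mathrm{p.v.}\!\int_\Gamma\frac{g(\zeta)\,d\zeta}{\zeta-z}$. Averaging the two boundary values in (a) and using the Plemelj formulas, we get
$$-2d_k\xi_k=(I+S_\Gamma)E_k^++(I-S_\Gamma)E_k^-.\tag{6}$$

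Parametrize $\Gamma$ by arc length $x\in[0,\ell]$. Let $S_0$ be the compression to $L^2(0,\ell)$ of $S_{\mathbb R}$, which is the Fourier multiplier $\operatorname{sgn}\eta$.

We recall the standard argument (compare [15]) that $S_\Gamma-S_0$ is compact. Calderón's theorem [13, 14] says that if $\varphi:\mathbb R\to\mathbb C$ has sufficiently small Lipschitz constant $\delta$, then the principal value operator with kernel
$$\frac1{y-x+\varphi(y)-\varphi(x)}-\frac1{y-x}$$
has norm $O(\delta)$ on $L^2(\mathbb R)$. Divide $[0,\ell]$ into intervals on which the unit tangent varies by at most $\delta$. The blocks of $S_\Gamma-S_0$ between equal or adjacent intervals form an operator of norm $O(\delta)$. The rest has a bounded kernel and is compact. Since $\delta$ is arbitrary, $S_\Gamma-S_0$ is compact.

Write $\Psi^\pm=re^{i\alpha_\pm(x)}$. By the boundary properties of $Z$, the derivatives $\alpha_\pm'$ exist almost everywhere and satisfy $\alpha_+'<0<\alpha_-'$. Put
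$$g_k=E_k^-/d_k=b\,e^{ik\alpha_-},\qquad b=E_0^-/d_0\in L^2(0,\ell),$$
extended by zero to $\mathbb R$. Let $\hat g_k$ be the unitary Fourier transform. For fixed $t\in\mathbb R$, continuity of translations in $L^2$ and dominated convergence give
$$\int e^{it\eta/k}|\hat g_k(\eta)|^2d\eta=\int g_k(x+t/k)\overline{g_k(x)}\,dx\longrightarrow\int|b|^2e^{it\alpha_-'}\,dx .$$
By Lévy's continuity theorem, the image of $|\hat g_k|^2d\eta$ under $\eta\mapsto\eta/k$ converges weakly to the image of $|b|^2dx$ under $\alpha_-'$. That measure gives no mass to $(-\infty,0]$. Hence $\int_{-\infty}^M|\hat g_k|^2d\eta\to0$ for every fixed $M$.

It follows that $g_k\to0$ weakly and that $(I-S_0)g_k\to0$ in norm. By compactness, $(I-S_\Gamma)g_k\to0$ in norm. The same argument with signs reversed gives $(I+S_\Gamma)E_k^+/d_k\to0$. Now (b) follows from (6). ∎

**Lemma 6.** *If $\Gamma$ is analytic, then for $k,n\ge0$,*
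$$\|\xi_k\|_\Gamma\le\frac C{\sqrt{k+1}},\qquad |(v_k,v_n)_\Gamma-\delta_{kn}|\le\frac C{k+n+1}.$$

*Proof.* Write $\Gamma=\chi([-1,1])$ with $\chi$ univalent near $[-1,1]$, and set $X(s)=\chi\big(\frac12(s+s^{-1})\big)$. The function $\psi=r^{-1}\Psi\circ X$, defined for $|s|$ slightly greater than $1$, continues conformally across $\mathbb T$ by reflection. Thus $\psi(e^{i\theta})=e^{i\alpha(\theta)}$ with $\alpha$ real-analytic and $\alpha'>0$. For small $\delta,c>0$ we have $|\psi(s)|\le e^{-c(1-|s|)}$ when $1-\delta\le|s|\le1$. Also
$$E_k(X(s))=d_k\,\psi(s)^k\sqrt{\frac{i\psi'(s)}{2\pi X'(s)}}\qquad(1<|s|\le 1+\delta).\tag{7}$$
The only zeros of $X'$ near $\mathbb T$ are simple zeros at $\pm1$. So the right side of (7) continues inward across both open semicircles.

Let $z=X(e^{i\theta})$ with $0<\theta<\pi$. Moving the contour from $\mathbb R$ gives
$$F_k(z)=\frac1{2\pi i}\int_{|s|=1+\delta}\frac{E_k(X(s))X'(s)}{X(s)-z}\,ds .$$
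Using the continuation of (7), deform this circle to the contour $s=(1-\delta|\sin\tau|)e^{i\tau}$, $0\le\tau\le2\pi$. The integrand vanishes at $\pm1$. The poles crossed are $e^{\pm i\theta}$, and their residues sum to $E_k^+(z)+E_k^-(z)$. On the new contour,
$$|X(s)-z|\asymp|s-e^{i\theta}|\,|s-e^{-i\theta}|\gtrsim\sin^2\tau+\sin^2\theta,$$
because each factor is at least $\max(\delta|\sin\tau|,\ \sin\theta-|\sin\tau|)$. Therefore
$$|\xi_k(z)|\le C\int_0^{2\pi}\frac{e^{-c\delta k|\sin\tau|}\,|\sin\tau|^{1/2}}{\sin^2\tau+\sin^2\theta}\,d\tau .$$
We have $|dz|\asymp\sin\theta\,d\theta$ and $\int_0^\pi(y^2+\sin^2\theta)^{-2}\sin\theta\,d\theta\le Cy^{-2}$. Minkowski's inequality now gives
$$\|\xi_k\|_\Gamma\le C\int_0^{2\pi}e^{-c\delta k|\sin\tau|}|\sin\tau|^{-1/2}d\tau\le C(k+1)^{-1/2}.$$

In $(v_k,v_n)_\Gamma$, the two same-side terms sum to $\delta_{kn}$. By (7), each cross term has the form
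$$\int_0^\pi e^{i(k\alpha(\pm\theta)-n\alpha(\mp\theta))}\,b_\pm(\theta)\,d\theta .$$
The amplitudes $b_\pm$ do not depend on $k,n$. They are smooth on $[0,\pi]$, since the factor $\sin\theta$ in $|dz|$ cancels the two factors $(\sin\theta)^{-1/2}$. The phase has first derivative of size $\asymp k+n$ and second derivative $O(k+n)$. One integration by parts finishes the proof. ∎

## 5. Proof of Theorem 2

Put $s_j=\sqrt{\lambda_j}$ and $y_j=e_j|_\Gamma/s_j$. The $y_j$ are orthonormal in $L^2(\Gamma)$. We have $(y_j,F_k)_\Gamma=s_jc_k(e_j)$, so (4) gives the exact identity
$$\Big(\frac{s_j}{d_k}-\frac{d_k}{s_j}\Big)c_k(e_j)=(y_j,\xi_k)_\Gamma\qquad(j,k\ge0).\tag{8}$$

**Step 1: localization.** Let $n=n(j)$ be the integer with $r^{1/2}<s_j/d_n\le r^{-1/2}$. It is nondecreasing in $j$ and tends to infinity. By (8) and (4) respectively,
$$\begin{aligned}|c_k(e_j)|&\le Cr^{|k-n|}|(y_j,\xi_k)_\Gamma|\le Cr^{|k-n|}\|\xi_k\|_\Gamma&&(k\ge0,\ k\ne n),\\ |c_k(e_j)|&\le Cr^{n-k}&&(k<0).\end{aligned}\tag{9}$$
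Choose the phase of $e_j$ so that $c_n(e_j)\ge0$. Since $\sum_k|c_k(e_j)|^2=1$, Lemma 5(b) and (9) give $c_n(e_j)\to1$. Then (8) with $k=n$ gives $s_j/d_n\to1$. Also by (9),
$$e_j/E_n=\sum_kc_k(e_j)\Psi^{k-n}\to1\quad\text{uniformly on }\{|\Psi|\ge r'\}.\tag{10}$$
To obtain the first assertion, it remains to show that $n(j)=j$ for large $j$.

**Step 2: $n(j)-j$ is eventually constant.** The $e_j$ are orthonormal and $\|e_j-E_{n(j)}\|\to0$, so $j\mapsto n(j)$ is eventually injective. If $k\ge0$ is not one of its values, then (9) and Bessel's inequality give
$$\|F_k\|^2=\sum_j|c_k(e_j)|^2\le C\|\xi_k\|_\Gamma^2 .$$
By Lemma 5, this is impossible for large $k$. Hence there are integers $j_0,j_1$ with $n(j)=j+j_0\ge0$ for all $j\ge j_1$.

**Step 3: $j_0=0$.** Define $\mathcal T:H^2\to\ell^2(\mathbb Z_{\ge0})$ by $\mathcal Tf=(c_k(f))_{k\ge0}$. Let $\mathcal T_0$ send $e_j$ to the $(j+j_0)$-th unit vector for $j\ge j_1$, and to $0$ otherwise.

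Apart from finitely many columns, the entries of $\mathcal T-\mathcal T_0$ on the diagonal $k-n(j)=l$ are $O(r^{|l|})$ and tend to zero along that diagonal, by Step 1. So $\mathcal T-\mathcal T_0$ is a norm-convergent sum of compact operators. Thus $\mathcal T$ is Fredholm of index $-j_0$. We show that $\mathcal T$ and $\mathcal T^*$ are injective.

Suppose $\mathcal Tf=0$ with $f\neq0$. Then $\tilde f$ extends holomorphically to $|w|>r$ and vanishes at infinity. On a concentric circle in $A$ free of zeros, its winding number is therefore at most $-1$. This is also the winding number of $f$ on the corresponding level curve, because $E_0$ has winding number zero. But $f$ is holomorphic inside that curve, a contradiction.

Suppose $\mathcal T^*x=\sum_{k\ge0}x_kF_k=0$ with $x\ne0$. By Lemma 5(a),
$$E_0\sum_{k\ge0}x_k\Psi^k=-\sum_{k\ge0}x_kR_k\quad\text{in }\Omega .$$
On a level curve free of zeros, the left side has nonnegative winding number. The right side is holomorphic outside $\Gamma$ and vanishes at infinity, so its winding number is at most $-1$. This is again a contradiction.

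Hence $j_0=0$, which proves the theorem for $C^1$ arcs.

**Step 4: the rate for analytic arcs.** We use the inequality $(n+1)/(k+1)\le1+|k-n|$, valid for $k,n\ge0$. By (9) and Lemma 6, $c_n(e_n)=1+O(1/n)$. By Lemmas 5(c) and 6, $|(v_n,\xi_k)_\Gamma|\le C/n$ for all $k\ge0$. Put $\delta_n=|s_n/d_n-1|$. Then
$$\|y_n-v_n\|_\Gamma^2=1+\|v_n\|_\Gamma^2-2\frac{d_n}{s_n}c_n(e_n)\le C\Big(\delta_n+\frac1n\Big).$$
Therefore
$$|(y_n,\xi_k)_\Gamma|\le\frac Cn+C\sqrt{\frac{\delta_n+1/n}{k+1}} .\tag{11}$$
For $k=n$, identity (8) bounds $\delta_n$ by a constant times the right side of (11). This forces $\delta_n=O(1/n)$. Substituting back into (11) and (9), we get
$$|c_k(e_n)-\delta_{kn}|\le\frac Cn(1+|k-n|)\,r^{|k-n|}\qquad(k\in\mathbb Z).$$
So the error in (10) is $O(1/n)$. ∎

## 6. Proof of Theorem 3

Expanding in the eigenbasis gives
$$D^0(\epsilon)=\sup\Big\{\Big|\sum_{n\ge0}x_ne_n(z_0)\Big|:\ \sum|x_n|^2\le1,\ \sum\lambda_n|x_n|^2\le\epsilon^2\Big\}.$$
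The quantity $|E_0(z_0)|N_2^0(\epsilon/\sqrt r)$ is the same supremum with $n\in\mathbb Z$, and with $E_n(z_0)$ and $d_n^2$ in place of $e_n(z_0)$ and $\lambda_n$.

Put $n_\epsilon=|\log\epsilon|/L$ and $q=\max(r^\gamma,r^{1-\gamma})<1$. In both problems $|x_n|\le C\min(1,\epsilon r^{-n})$, so the $n$-th term of the sum is $O(\epsilon^\gamma q^{|n-n_\epsilon|})$. Setting $x_n=0$ for $n<n_\epsilon/2$ therefore changes each supremum by $O(\epsilon^\gamma q^{n_\epsilon/2})$.

Let $\delta$ be the supremum of the relative errors in Theorem 2, at $z_0$, over $n\ge n_\epsilon/2$. A truncated sequence admissible for one problem becomes admissible for the other after multiplication by $1-O(\delta)$. The two target sums differ by $O(\delta\epsilon^\gamma)$. Since $N_2^0(t)\asymp t^\gamma$, this proves the formula for $D^0$, with the stated rate for analytic arcs.

For the segment, uniqueness of $\Psi$ gives $\Psi(-\bar z)=\overline{\Psi(z)}$, and $i\Psi'(iy)>0$ for $y>h$. Hence all $E_k$ and $F_k$ are symmetric, and $f$ is symmetric exactly when $\tilde f$ is real. The symmetry commutes with $\mathcal K$, so the $e_n$ can be chosen symmetric. The phase choice in §5 is then only a choice of sign. The preceding argument with real $x_n$ gives the formula for $D$.

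Next, we have
$$u_\epsilon(z)=\sum_n\frac{e_n(z)\overline{e_n(z_0)}}{\lambda_n+\epsilon^2},\qquad \|u_\epsilon\|^2=\sum_n\frac{|e_n(z_0)|^2}{(\lambda_n+\epsilon^2)^2},\qquad \|u_\epsilon\|_\Gamma^2=\sum_n\frac{\lambda_n|e_n(z_0)|^2}{(\lambda_n+\epsilon^2)^2}.$$
For $z\in\Omega$, Theorem 2 shows that the terms of each series decay geometrically on both sides of $n_\epsilon$. Hence $\|u_\epsilon\|^2\asymp\epsilon^{2\gamma-4}$ and $\|u_\epsilon\|^2_\Gamma\asymp\epsilon^{2\gamma-2}$.

For the segment, the same decay and Theorem 2 give
$$\frac{|u_\epsilon(-\bar z_0)|}{u_\epsilon(z_0)}=\frac{\big|\sum_{k\in\mathbb Z}\bar w_0^{2k}/(d_k^2+\epsilon^2)\big|}{\sum_{k\in\mathbb Z}|w_0|^{2k}/(d_k^2+\epsilon^2)}+o(1).$$
The fraction on the right is continuous in $\epsilon$ and invariant under $\epsilon\mapsto r\epsilon$. If $\operatorname{Re}z_0\ne0$, then $w_0\notin\mathbb R$, so the fraction is always strictly less than $1$. This proves (2). ∎

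## 7. Proof of Theorem 1

Now $\Gamma=[-1,1]+ih$. By symmetry $Z(-1)=0$. For symmetric $\phi$, the data constraint in $\Delta(\epsilon)$ reads $\|\phi\|_\Gamma^2\le2\epsilon^2$.

### 7.1. Transfer to the annulus

Given a real measure $\sigma$ with $\|\sigma\|<\infty$, let $\nu$ be the even measure on $\mathbb R$ whose image under $x\mapsto x^2$ is $d\sigma/(1+\lambda)$. Then $\nu^\pm(\mathbb R)=\|\sigma^\pm\|$ and
$$-izf_\sigma(z)=H_\nu(z):=\frac1i\int\frac{1+xz}{x-z}\,d\nu(x).$$
We write $\|\nu\|$ for the total variation.

Conversely, let $H$ be symmetric, holomorphic in $\mathbb H$ and continuous up to $\mathbb R\cup\{\infty\}$. Then $H=H_\nu$ for the even measure
$$d\nu=\frac{\operatorname{Re}H(x)\,dx}{\pi(1+x^2)}.\tag{12}$$
Indeed, the two functions have the same real part, and both are real at $i$.

Identify measures on $\mathbb R\cup\{\infty\}$ with their images on $\mathbb T$ under $\Psi$. The measure $dx/(\pi(1+x^2))$ becomes $dm/J$, where
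$$J=\frac{1+Z^2}{2|Z'|}$$
is positive and real-analytic on $\mathbb T$.

For any finite real measure $\nu$, the Laurent coefficients $b_k$ of $H_\nu\circ Z$ satisfy
$$b_k+\overline{b_{-k}}=2\int\bar w^kJ\,d\nu .$$
For smooth densities this holds because $J\,d\nu=\operatorname{Re}(H_\nu\circ Z)\,dm$. The general case follows by weak-* approximation. Cauchy's estimate on $|w|=\sqrt r$ then gives, for $k\ge0$,
$$|b_{-k}|\le Cr^{k/2}\|\nu\|,\qquad b_k=2\int\bar w^kJ\,d\nu+O(r^{k/2}\|\nu\|).\tag{13}$$

Put $V=-iZ\cdot(E_0\circ Z)$, so that $(-iz\phi)\circ Z=V\tilde\phi$. The function $V$ is real. It is holomorphic across $\mathbb T$, because the pole of $Z$ at $1$ cancels the simple zero of $E_0\circ Z$. Its only zero in $A\cup\mathbb T$ is a simple zero at $-1$. On $\mathbb T$ we have $|V|=4JW$.

Solve the Dirichlet problem in $A$ with data $\log(W/|1+w|)$ on $\mathbb T$ and $\log(\kappa/|1+w|)$ on $r\mathbb T$. These data are even and real-analytic, and both have mean $\log\kappa$. So the solution is $\operatorname{Re}\Lambda$ for a real function $\Lambda$ holomorphic on $\overline A$. Set
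$$B=(1+w)e^\Lambda,\qquad U=V/B .$$
Then $U$ is holomorphic and zero-free in a neighbourhood of $A\cup\mathbb T$, and
$$|U|=4J\ \text{ on }\mathbb T,\qquad |B|=\kappa\ \text{ on }r\mathbb T,\qquad \frac{|E_0(z_0)|}{|B(w_0)|}=\beta.\tag{14}$$
The last identity holds because $\log|B|$ is the Poisson integral of its boundary values.

We will prove the following statement:
$$\text{if }\ \epsilon_j=t_jr^{n_j},\ \ n_j\in\mathbb N,\ \ n_j\to\infty,\ \ t_j\to t>0,\quad\text{then}\quad r^{-\gamma n_j}\Delta(\epsilon_j)\to\beta N_1(at).\tag{15}$$
Every positive sequence tending to zero has a subsequence of this form. Since $N_1$ is continuous and $N_1(rt)=r^\gamma N_1(t)$, statement (15) gives $\Delta(\epsilon)\sim\beta N_1(a\epsilon)$. The rest of Theorem 1 then follows from Proposition 4, with $C_*=\beta a^\gamma c_1$.

### 7.2. The upper bound in (15)

Let $\phi_j$ be the difference of any pair admissible for $\Delta(\epsilon_j)$. Then $-iz\phi_j=H_{\nu_j}$ with $\|\nu_j\|\le2$. Put
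$$g_j=w^{-n_j}B\tilde\phi_j=w^{-n_j}(H_{\nu_j}\circ Z)/U .$$
The Laurent coefficients of $1/U$ are absolutely summable, so by (13) those of $g_j$ are uniformly bounded. By (4) and (14), $\|g_j\|_{L^2(r\mathbb T)}\le C$. Thus the $k$-th coefficient of $g_j$ is $O(\min(1,r^{-k}))$.

From any subsequence we can therefore extract a further one along which $g_j\to g$ locally uniformly in $A$, and $\bar w^{n_j}\nu_j\to\mu$ weak-* with $\|\mu\|\le2$. The function $g$ is real, and
$$r^{-\gamma n_j}|\phi_j(z_0)|\to\beta|g(w_0)|.$$
It suffices to show that $g$ is admissible for $N_1(at)$.

*The inner circle.* Write $g/B=\sum x_kw^k$, so that $x_k=\lim_jc_{n_j+k}(\phi_j)$. For fixed $M$, (4) and (5) give
$$\sum_{|k|\le M}d_{n_j+k}^2|c_{n_j+k}(\phi_j)|^2=\sum_{|k|\le M}|(\phi_j,v_{n_j+k})_\Gamma|^2\le(1+o(1))\,2\epsilon_j^2 .$$
Divide by $r^{2n_j}$, and let $j\to\infty$ and then $M\to\infty$. We obtain $\sum r^{2k+1}|x_k|^2\le2t^2$. Hence $g$ has bounded $L^2$ means near $r\mathbb T$, and
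$$\|g\|_{L^2(r\mathbb T)}\le\kappa\sqrt{2/r}\;t=at .$$

*The outer circle.* By (13), the $k$-th Laurent coefficient of $Ug$ is $2\int\bar w^kJ\,d\mu$, for every $k\in\mathbb Z$. By (R), $Ug$ has bounded $L^1$ means near $\mathbb T$ and $Ug\,dm=2J\,d\mu$. Since $|U|=4J$, we conclude that $g\in\mathcal A_1$ and
$$\|g\|_{L^1(\mathbb T)}=\tfrac12\|\mu\|\le1 .$$
This proves the upper bound.

### 7.3. The lower bound in (15)

A sinusoidally oscillating spectral density would use too much total variation, by a factor $4/\pi$. We add higher harmonics that concentrate it into peaks of alternating sign. These harmonics are negligible on $\Gamma$ and at $z_0$.

*The first harmonic.* Fix $\delta>0$. There is a real Laurent polynomial $G_1$ with
$$\|BG_1\|_{L^1(\mathbb T)}<1,\qquad\|BG_1\|_{L^2(r\mathbb T)}<at,\qquad|B(w_0)G_1(w_0)|>N_1(at)-\delta.\tag{16}$$
To find it, shrink an extremal function for $N_1(at)$ slightly and take a Fejér mean $g$. For $0<s<1$, the function $ge^{-\Lambda}/(1+sw)$ is real and holomorphic on $\overline A$. Its product with $B$ tends to $g$ as $s\uparrow1$, in both boundary norms and at $w_0$. Take $s$ close to $1$ and truncate the Laurent series.

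On $\mathbb T$ write $Y=VG_1=|Y|e^{i\vartheta}$. By (14) and (16), $\int|Y|J^{-1}dm<4$.

*The higher harmonics.* Let $\Phi_M(x)=\sum_{|l|<M}(1-|l|/M)e^{ilx}\ge0$ be the Fejér kernel, and put
$$T(x)=\frac{\Phi_M(x)-\Phi_M(x+\pi)}{4(1-1/M)}=\sum_{\substack{1\le l<M\\ l\text{ odd}}}\tau_l\cos lx .$$
Then $\tau_1=1$, and the mean $\langle|T|\rangle$ of $|T|$ is at most $M/(2M-2)$. Fix $M$ so large that
$$\langle|T|\rangle\int\frac{|Y|}J\,dm<2.\tag{17}$$

For odd $l$ with $3\le l<M$, choose a real Laurent polynomial $G_l$ such that $VG_l$ is close to $|Y|e^{il\vartheta}$ in $L^1(\mathbb T)$. Any accuracy is possible: cut the target off on a small symmetric arc about $-1$, divide by $V$, and take a Fejér mean. The coefficients are real because both $V$ and the target take conjugate values at conjugate points. Choose the accuracy so that
$$\sum_{l\ge3}|\tau_l|\int\big|VG_l-|Y|e^{il\vartheta}\big|\,\frac{dm}J$$
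is smaller than the gap in (17).

Write $G_l=\sum_kG_{l,k}w^k$. For large $n$ define the symmetric function
$$\phi_n=\sum_l\tau_l\sum_kG_{l,k}F_{ln+k}\in H^2 .$$
All these sums are finite, with coefficients independent of $n$.

*Size at $z_0$ and on $\Gamma$.* Since $r<|w_0|<1$, Lemma 5(a) gives
$$\phi_n(z_0)=w_0^n\big(E_0(z_0)G_1(w_0)+o(1)\big).\tag{18}$$
The terms with $l\ge3$ are $O(r^{3n})$ in $L^2(\Gamma)$. So Lemma 5(b), (5) and (16) give
$$r^{-2n}\|\phi_n\|_\Gamma^2\to\sum_kd_k^2G_{1,k}^2=\frac r{\kappa^2}\|BG_1\|^2_{L^2(r\mathbb T)}<2t^2.\tag{19}$$

*The spectral measure.* By Lemma 5(a), $H_n=-iz\phi_n$ is continuous up to $\mathbb R\cup\{\infty\}$. By (12), $\phi_n=f_{\sigma_n}$ for a signed measure $\sigma_n$, whose associated measure on $\mathbb T$ is $d\nu_n=\operatorname{Re}(H_n\circ Z)\,dm/J$. Uniformly on $\mathbb T$,
$$H_n\circ Z=\sum_l\tau_l\,w^{ln}VG_l+O(r^n).\tag{20}$$
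The Riemann–Lebesgue lemma gives $\nu_n(\mathbb T)\to0$.

If each $VG_l$ in (20) is replaced by $|Y|e^{il\vartheta}$, the real part of the sum at $w=e^{i\theta}$ becomes $|Y|\,T(n\theta+\vartheta)$. Approximating $|T|$ uniformly by trigonometric polynomials and using Riemann–Lebesgue again, we get
$$\int\frac{|Y|}J\,|T(n\theta+\vartheta)|\,dm\to\langle|T|\rangle\int\frac{|Y|}J\,dm .$$
By (17) and the choice of the $G_l$, we have $\limsup\|\nu_n\|<2$. Hence, for large $n$,
$$\|\sigma_n^\pm\|=\tfrac12\big(\|\nu_n\|\pm\nu_n(\mathbb T)\big)<1 .$$

*An admissible pair.* Take $n=n_j$ with $j$ large. By (19), $\|\phi_n\|_\Gamma^2<2\epsilon_j^2$. Restrict $\sigma_n^+$ and $\sigma_n^-$ to a long interval $[0,R]$. This changes $\phi_n$ arbitrarily little on $\Gamma\cup\{z_0\}$. Then add the same positive point mass to both measures, so that the larger norm equals $1$.

The resulting pair is admissible for $\Delta(\epsilon_j)$. By (18), (14) and (16),
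$$\liminf_{j\to\infty}r^{-\gamma n_j}\Delta(\epsilon_j)\ge|E_0(z_0)G_1(w_0)|\ge\beta\big(N_1(at)-\delta\big).$$
Letting $\delta\to0$ proves (15), and with it Theorem 1. ∎

The upper bound used only finiteness of $\|\sigma\|$, and the lower bound used only compactly supported measures. Theorem 1 therefore holds for every class of positive spectral measures between these two. In particular, it does not depend on the precise form of the plasma-limit condition in [1].

## References

1. Y. Grabovsky, N. Hovsepyan, *On feasibility of extrapolation of the complex electromagnetic permittivity function using Kramer-Kronig relations*, arXiv:2009.12441.
2. Y. Grabovsky, N. Hovsepyan, *Optimal error estimates for analytic continuation in the upper half-plane*, Comm. Pure Appl. Math. 74 (2021); arXiv:1812.05715, whose numbering we follow.
3. Y. Grabovsky, N. Hovsepyan, *Explicit power laws in analytic continuation problems via reproducing kernel Hilbert spaces*, arXiv:1907.13325.
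4. L. Demanet, A. Townsend, *Stable extrapolation of analytic functions*, arXiv:1605.09601.
5. L. N. Trefethen, *Quantifying the ill-conditioning of analytic continuation*, arXiv:1908.11097.
6. H. J. Brown, Y. Grabovsky, *On feasibility of extrapolation of completely monotone functions*, arXiv:2401.15178.
7. S. D. Fisher, C. A. Micchelli, *The $n$-width of sets of analytic functions*, Duke Math. J. 47 (1980), 789–801.
8. O. G. Parfenov, *Asymptotics of singular numbers of imbedding operators for certain classes of analytic functions*, Math. USSR-Sb. 43 (1982), 563–571.
9. H. Widom, *Extremal polynomials associated with a system of curves in the complex plane*, Adv. Math. 3 (1969), 127–232.
10. B. Buchecker, *Szegő's theorem for Jordan arcs*, arXiv:2509.12445.
11. P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.
12. Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.
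13. A. P. Calderón, *Cauchy integrals on Lipschitz curves and related operators*, Proc. Nat. Acad. Sci. USA 74 (1977), 1324–1327.
14. R. R. Coifman, A. McIntosh, Y. Meyer, *L'intégrale de Cauchy définit un opérateur borné sur $L^2$ pour les courbes lipschitziennes*, Ann. of Math. 116 (1982), 361–387.
15. E. B. Fabes, M. Jodeit, N. M. Rivière, *Potential techniques for boundary value problems on $C^1$-domains*, Acta Math. 141 (1978), 165–186.
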